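\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\PPM{\operatorname{PPM}}
\newcommand\lN{\mathsf{N}}
\newcommand\lO{\mathsf{O}}
\newcommand\lT{\mathsf{T}}
\newcommand\half{\tfrac12}


\begin{document}
\title{Pattern matching in permutations that avoid a pattern of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding whether a permutation contains another one, when the first permutation is required to avoid a fixed pattern $\sigma$. This problem is solvable in polynomial time if $\sigma$ has length at most $3$. Jel\'{\i}nek, Opler and Pek\'arek proved that it is NP-complete for all longer $\sigma$, with five possible exceptions up to symmetry.

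We show that these five cases are NP-complete too, which finishes the classification. Hardness holds even for permutations that avoid both $3124$ and $4123$, and for those that avoid both $3142$ and $3412$. Our construction has parallels with Bloom and Elizalde's description of $3124$-avoiding permutations in terms of $312$-avoiding rook placements and labeled Dyck paths. It stores a planar formula in a single $312$-avoiding block attached to a chain of monotone sequences.
\end{abstract}

\section{Introduction}

Pattern containment in permutations leads to a basic algorithmic problem: given permutations $\pi$ and $\tau$, decide whether $\tau$, called the \emph{text}, contains $\pi$. The problem is NP-complete, so one asks which restrictions on the text make it tractable. The most natural restriction is that the text should itself avoid some patterns. For a fixed finite set of patterns $\Sigma$, we write $\PPM(\Sigma)$ for the problem restricted to texts that avoid every element of $\Sigma$.

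In this paper we finish the classification for a single pattern. We prove that $\PPM(\sigma)$ is NP-complete for every $\sigma$ of length at least $4$. Thus, unless $\mathrm{P}=\mathrm{NP}$, the problem has a polynomial algorithm exactly when $\sigma$ has length at most $3$.

A hint of planarity comes from enumeration. Bloom and Elizalde~\cite{BE} viewed a $3124$-avoiding permutation as a $312$-avoiding rook placement on the smallest Ferrers board that contains it. They counted such placements by encoding them as labeled Dyck paths, and, as in the earlier work of B\'ona~\cite{Bona}, the resulting series are closely related to those of planar maps. This relation suggests looking for permutations that carry a prescribed planar structure. We draw a Boolean formula on the two sides of a line. The lower half of the drawing is a labeled Dyck path, which we store in a $312$-avoiding set of rooks. The upper half is stored in the way that the rooks at the peaks of the board interleave with the remaining ones.

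\subsection{Previous work}

Bose, Buss and Lubiw~\cite{BBL} proved that the unrestricted problem is NP-complete. They also gave a polynomial algorithm for the case that $\pi$ is separable, that is, avoids $2413$ and $3142$. This solves $\PPM(2413,3142)$, and hence $\PPM(\sigma)$ for the four non-monotone patterns of length $3$. Guillemot and Vialette~\cite{GV} found a polynomial algorithm for $\PPM(321)$. Albert, Lackner, Lackner and Vatter~\cite{ALLV} gave a faster one, as well as a polynomial algorithm for skew-merged texts, that is, for $\PPM(2143,3412)$.

On the hardness side, Jel\'{\i}nek and Kyn\v{c}l~\cite{JK} showed that $\PPM(4321)$ is NP-complete, and they classified the variant in which only $\pi$ is required to avoid $\sigma$. The strongest result that we know of for restricted texts is due to Jel\'{\i}nek, Opler and Pek\'arek~\cite{JOP}. They proved that $\PPM(\sigma)$ is NP-complete for every $\sigma$ of length at least $4$ that is not symmetric to one of
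$$3412,\qquad 3142,\qquad 4213,\qquad 4123,\qquad 41352.$$
They left these five cases open, and to our knowledge none of them has been settled since.

Several of our tools come from these papers. The reductions in~\cite{JK,JOP} send information along a chain of cells in a grid, such as a staircase or a spiral, and they use long monotone intervals to hold an embedding in place. Long chains of monotone cells were studied further in~\cite{JOPlong}, and chains with more complex cells at their ends appear in~\cite{JOPgrid}, in both cases for problems where only $\pi$ is restricted. The reduction in~\cite{JOP} uses non-monotone cells throughout the chain. The new point here is that one non-monotone cell is enough, provided that it holds one half of a planar drawing.

\subsection{Structure of the paper}

Section~\ref{sec:defs} introduces embeddings, double diagrams and tracks. In Section~\ref{sec:sat} we show that it is NP-hard to decide whether a double diagram has a solution. In Section~\ref{sec:reduction} we turn a double diagram into a pair of permutations, and we obtain a general criterion for $\PPM(\Sigma)$ to be NP-complete. We apply it to the patterns $3124$ and $4123$ in Section~\ref{sec:stair}, and to $3142$ and $3412$ in Section~\ref{sec:spiral}. Section~\ref{sec:class} contains the classification for single patterns and a consequence for sets of patterns.

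\section{Embeddings, diagrams, and tracks}\label{sec:defs}

\subsection{Embeddings}

We identify a permutation $\pi$ with the set of points $(i,\pi(i))$. Conversely, a finite set of points with distinct $x$-coordinates and distinct $y$-coordinates determines a permutation. An \emph{embedding} of $\pi$ in $\tau$ is a map $f:\pi\to\tau$ that preserves the strict order of the $x$-coordinates and that of the $y$-coordinates. Thus $\tau$ contains $\pi$ if and only if an embedding exists. A \emph{weak embedding} is a map that preserves both orders weakly, so it may send several points to the same one.

A \emph{descending bond} in a permutation is a pair of adjacent entries of the form $a+1,a$. None of $3124$, $4123$, $3142$ and $3412$ has one. The following version of the anchoring technique of~\cite{JK,JOP} lets us prescribe the images of some points.

\begin{lemma}\label{lem:pins}
Let $A\subseteq\pi$, and let $g$ be an embedding of $A$ in $\tau$. In polynomial time one can construct permutations $\pi^*$ and $\tau^*$ with the following properties.
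\begin{itemize}
\item[(a)] If $g$ extends to an embedding of $\pi$ in $\tau$, then $\tau^*$ contains $\pi^*$.
\item[(b)] If $\tau^*$ contains $\pi^*$, then $g$ extends to a weak embedding of $\pi$ in $\tau$.
\item[(c)] If $\tau$ avoids a pattern $\sigma$ with no descending bond, then so does $\tau^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=|\tau|-|A|$ and $K=2M+1$. Obtain $\pi^*$ and $\tau^*$ by replacing each point of $A$ and of $g(A)$ with a \emph{run}, that is, a decreasing sequence of $K$ entries that are consecutive in position and in value. Part (a) is clear. For (c), an occurrence of $\sigma$ in $\tau^*$ uses at most one point of each run, since otherwise $\sigma$ would have a descending bond. It therefore gives an occurrence in $\tau$.

For (b), let $f$ embed $\pi^*$ in $\tau^*$, and number the runs of each permutation from left to right. The middle point of the $j$th run of $\pi^*$ has at least $(j-1)K+M$ points to its left, and so does its image. At most $(j-1)K+M$ points of $\tau^*$ lie to the left of its $j$th run, so the image is not one of them. By symmetry, the image is not to the right of this run either, and so it belongs to the run. Now restrict $f$ to the middle points and the points outside the runs, and contract each run of $\tau^*$ to a point. The result is a weak embedding that extends $g$.
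\end{proof}

\subsection{Double diagrams}

Place vertices $1,\dots,n$ on a horizontal line. Two arcs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$. A noncrossing perfect matching is equivalent to a Dyck path, and its arcs of the form $(i,i+1)$ correspond to the peaks of the path. We will label the arcs of such a matching. Whereas the labels in~\cite{BE} record lengths of increasing sequences, ours record logical constraints.

\begin{definition}
A \emph{double diagram} on $\{1,\dots,n\}$ consists of two sets of arcs.
\begin{itemize}
\item The \emph{lower arcs} form a noncrossing perfect matching. Each has a label $\lN$, $\lO$ or $\lT$, and the label $\lT$ is allowed only on arcs of the form $(i,i+1)$.
\item The \emph{upper arcs} form the arc diagram of a noncrossing set partition. In other words, no two of them cross, share a left endpoint, or share a right endpoint.
\end{itemize}
The \emph{allowed values} of a vertex are $0,\half,1$ if it is the right endpoint of an arc labeled $\lT$, and $0,1$ otherwise. A \emph{solution} gives each vertex $v$ an allowed value $a(v)$, so that $(a(i),a(j))\ne(1,0)$ for every upper arc $(i,j)$, and $(a(i),a(j))$ is not the forbidden pair in Table~\ref{tab:labels} for any lower arc $(i,j)$.
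\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Label & Forbidden pair & Block in the text & Block in the pattern\\
\hline\hline
$\lN$ & $(1,1)$ & $1342$ & $12$\\ \hline
$\lO$ & $(0,0)$ & $2431$ & $21$\\ \hline
$\lT$ & $(1,1/2)$ & $13425$ & $12$\\ \hline
\end{tabular}
\caption{The labels of the lower arcs. The last two columns are used in Section~\ref{sec:reduction}.}
\label{tab:labels}
\end{table}

Two distinct upper arcs $(i,j)$ and $(i',j')$ with $i<i'$ are either \emph{side by side}, meaning that $j\le i'$, or \emph{nested}, meaning that $j'<j$.

\subsection{Configurations and tracks}

A \emph{configuration} is a finite set of points, each having a \emph{tier} $\ell\in\{0,1,2,\dots\}$ and a real \emph{position} $t$. Points in tier $0$ also have a real \emph{height} $s$. We require all positions to be distinct, and all heights to be distinct. The \emph{base} of the configuration is the permutation determined by the pairs $(t,s)$ in tier $0$. Only the relative order of positions and of heights will matter, and we rescale both into $(0,1)$ when a configuration is drawn.

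\begin{definition}
A \emph{track} is a sequence $Q_0,Q_1,\dots$ of unit squares of the integer grid, together with a rule for drawing tier $\ell$ inside $Q_\ell$, subject to the following conditions.
\begin{itemize}
\item Consecutive squares share a row or a column, rows and columns alternating. No other two squares share a row or a column.
\item Relative to the lower left corner of $Q_\ell$, each coordinate of a point in tier $\ell\ge1$ is $t$ or $1-t$. In tier $0$, one coordinate is $t$ or $1-t$, and the other is $s$ or $1-s$. The choices depend only on $\ell$.
\item Two tiers in the same row use the same function of $t$ as their $y$-coordinate. Two tiers in the same column use the same function of $t$ as their $x$-coordinate.
\end{itemize}
We assume that $Q_\ell$ and its rule can be computed in time polynomial in $\ell$.
\end{definition}

Drawing a configuration on a track produces a permutation, in which each tier $\ell\ge1$ is a monotone sequence. The two tracks that we will use are shown in Figure~\ref{fig:tracks}.

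\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[fill=gray!20] (0,0) rectangle (1,1);
\node at (0.5,0.5) {$Q_0$};
\foreach \x/\y in {1/0,1/-1,2/-1,2/-2,3/-2,3/-3}
 {\draw (\x,\y) rectangle (\x+1,\y+1); \draw[very thick] (\x,\y+1)--(\x+1,\y);}
\begin{scope}[shift={(9,-2)}]
\draw[fill=gray!20] (0,0) rectangle (1,1);
\node at (0.5,0.5) {$Q_0$};
\foreach \x/\y in {0/1,1/-1,-1/2}
 {\draw (\x,\y) rectangle (\x+1,\y+1); \draw[very thick] (\x,\y+1)--(\x+1,\y);}
\foreach \x/\y in {1/1,-1/-1,2/2}
 {\draw (\x,\y) rectangle (\x+1,\y+1); \draw[very thick] (\x,\y)--(\x+1,\y+1);}
\end{scope}
\end{tikzpicture}
\caption{The squares $Q_0,\dots,Q_6$ of the staircase (left) and of the spiral (right).}
\label{fig:tracks}
\end{figure}

\begin{lemma}\label{lem:track}
Let two configurations be drawn on the same track, and let $f$ be a map between them that preserves tiers. Then $f$ is an embedding if and only if it preserves the order of positions of any two points in equal or consecutive tiers, and the order of heights in tier $0$. The same holds for weak embeddings, with weak inequalities.
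\end{lemma}

\begin{proof}
If the tiers of two points differ by at least $2$, both of their relative orders are determined by the tiers. If they differ by $1$, one order is determined by the tiers, and the other is equivalent to the order of positions. Within a tier $\ell\ge1$, both orders are equivalent to that of positions. Within tier $0$, they are equivalent to the orders of positions and of heights.
\end{proof}

\section{Solutions of double diagrams}\label{sec:sat}

The goal of this section is the following result, which will follow from Lemmas~\ref{lem:circuit} and~\ref{lem:diagram}.

\begin{theorem}\label{thm:diagram}
It is NP-hard to decide whether a double diagram has a solution.
\end{theorem}

\subsection{Background}

We use a variant of Lichtenstein's planar satisfiability problem~\cite{Lic}.

\begin{theorem}[de Berg and Khosravi~\cite{dBK}]\label{thm:dBK}
Satisfiability is NP-complete for formulas in conjunctive normal form, with at most three literals per clause, that are given with a crossing-free drawing of the following kind. The variables lie along a horizontal line. Each clause is joined to its variables by vertical legs. The clauses above the line contain only positive literals, and those below it contain only negative literals.
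\end{theorem}

Read the legs on one side of the line from left to right. Since the drawing has no crossings, the legs of two clauses cannot interleave. Hence a leg that is not the first one of its clause belongs to the most recently started clause among those that are unfinished.

\subsection{From formulas to circuits}

A \emph{circuit} is a sequence of gates acting on a row of wires, which is empty at the beginning and at the end. Each gate removes some consecutive wires, its inputs, and puts new wires, its outputs, in their place. A gate with no inputs can act anywhere in the row. The circuit is \emph{satisfiable} if its wires can be given values in $\{0,1\}$ that meet the constraints of all its gates, which are of five kinds.
\begin{center}
\begin{tabular}{c|c|c|c}
Gate & Inputs & Outputs & Constraint\\ \hline
\textsc{guess} & none & $y,y'$ & $y+y'\ge1$\\
\textsc{copy} & $x$ & $y,y'$ & $y,y'\ge x$\\
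\textsc{and} & $x,x'$ & $y$ & $y\ge xx'$\\
\textsc{zero} & $x$ & none & $x=0$\\
\textsc{drop} & $x$ & none & none
\end{tabular}
\end{center}
Lowering the inputs of a gate never violates its constraint. Thus, going through the gates in order, we see that a satisfiable circuit can be satisfied with equality at all \textsc{copy} and \textsc{and} gates.

\begin{lemma}\label{lem:circuit}
It is NP-hard to decide whether a circuit is satisfiable.
\end{lemma}

\begin{proof}
Take a formula as in Theorem~\ref{thm:dBK}, and process its variables from left to right. Between two variables, the row has one wire for each unfinished clause. The wires of the positive clauses come first, from oldest to newest, followed by those of the negative clauses, from newest to oldest.

For a variable $z$, apply \textsc{guess} between the two groups, creating a wire $p$ on the left and a wire $q$ on the right. Treat the legs above $z$ from left to right, as follows. Apply \textsc{copy} to $p$, and let the right output take over the role of $p$. If the leg is the first one of its clause, the left output becomes the wire of that clause. Otherwise, the wire of the clause is immediately to the left of this output, and we merge the two with \textsc{and}. If the leg is the last one of its clause, we then apply \textsc{zero} to the wire of the clause. After all the legs above $z$, apply \textsc{drop} to $p$. Treat $q$ and the legs below $z$ in the same way, exchanging left and right in the row.

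Given a satisfying assignment of the formula, set $p=1-z$ and $q=z$, and use equality at the \textsc{copy} and \textsc{and} gates. The final wire of a clause has value $1$ only if all its literals are false, so the circuit is satisfied. Conversely, suppose that the circuit is satisfied. Declare $z$ to be false if the output $p$ of its \textsc{guess} gate is $1$, and true otherwise, in which case $q=1$. If all the literals of a clause were false, then all the copies entering its wire would have value $1$, and its \textsc{zero} gate would be violated.
\end{proof}

\subsection{From circuits to diagrams}

\begin{lemma}\label{lem:diagram}
Given a circuit, one can construct in polynomial time a double diagram that has a solution if and only if the circuit is satisfiable.
\end{lemma}

\begin{proof}
We build the diagram from left to right. An arc is \emph{open} if only its left endpoint has been placed. A new vertex may close the most recent open upper arc, and after that it may open a new upper arc. It also either opens a lower arc or closes the most recent open one. These rules prevent crossings. The \emph{value} of an arc is $1$ if its left endpoint has value $1$, and it is $0$ otherwise.

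At each stage the row of wires is divided by a \emph{cut}. The wires to the left of the cut are represented by the open upper arcs, and those to its right by the open lower arcs, all of which are labeled $\lN$. On each side, the wire nearest to the cut is the most recent arc. The following two pieces move one wire across the cut. In each piece, $x$ is the value of the incoming arc.

\begin{itemize}
\item \emph{Down.} A vertex $u$ closes an upper arc and opens a lower arc. The only constraint is $a(u)\ge x$.
\item \emph{Up.} Vertices $u,v$ are joined by a lower arc labeled $\lO$, and each opens an upper arc. A third vertex $w$ closes the upper arc of $v$ and the incoming lower arc. If $x=1$, then $a(w)=0$, so $a(v)=0$ and $a(u)=1$. In either case, $(a(u),a(v),a(w))=(x,1-x,1-x)$ meets the constraints.
\end{itemize}

Thus a move cannot decrease the value of a wire, and it can always keep that value. Before each gate, we move the cut to the place immediately after its inputs, or to the place where it acts if it has none. We then append one of the following pieces.

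\begin{itemize}
\item \textsc{guess}. Vertices $u,v$ are joined by a lower arc labeled $\lO$, and each opens an upper arc. The outputs can have any values except $(0,0)$.
\item \textsc{copy}. A vertex $u$ closes an upper arc, and opens an upper arc and a lower arc. The two outputs lie on opposite sides of the cut. Both have value $a(u)$, and the only constraint is $a(u)\ge x$.
\item \textsc{and}. Vertices $u,v$ are joined by a lower arc labeled $\lT$. They close the upper arcs with values $x'$ and $x$, respectively, and $v$ opens an upper arc. If $x=x'=1$, then $a(u)=1$ and $a(v)\notin\{0,\half\}$, so the output is $1$. The output $xx'$ is always attained by taking $a(u)=x'$ and $a(v)=x(1+x')/2$.
\item \textsc{zero}. Vertices $u,v$ are joined by an upper arc and by a lower arc labeled $\lN$, and $u$ closes the incoming upper arc. If $x=1$, then $a(u)=a(v)=1$, which is forbidden. If $x=0$, we can take $a(u)=a(v)=0$.
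\item \textsc{drop}. Vertices $u,v$ are joined by a lower arc labeled $\lN$, and $u$ closes the incoming upper arc. We can always take $a(u)=1$ and $a(v)=0$.
\end{itemize}

No arc is open at the end, so we obtain a double diagram, and its size is polynomial. Given a solution, assign to each wire the value of the first arc that represents it. Since moves do not decrease values, this satisfies the circuit. Conversely, if the circuit is satisfied with equality at the \textsc{copy} and \textsc{and} gates, the values listed above form a solution.
\end{proof}

\section{From diagrams to permutations}\label{sec:reduction}

In this section we prove our criterion for hardness.

\begin{theorem}\label{thm:criterion}
Let $\Sigma$ be a finite set of patterns with no descending bonds. Suppose that there is a track on which the drawing of every configuration with $312$-avoiding base avoids all the patterns in $\Sigma$. Then $\PPM(\Sigma)$ is NP-complete.
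\end{theorem}

For the rest of the section, fix such a track and a double diagram on $\{1,\dots,n\}$.

\subsection{The construction}

We define two configurations, the text $T$ and the pattern $P$. Each has three kinds of points.

\medskip\noindent\emph{Pins.} These are the same in $T$ and $P$. For $1\le\ell\le 2n+1$, tier $\ell$ has two \emph{end pins}, at positions $-\ell$ and $10(n+1)+\ell$. Tier $1$ also has pins at positions $10,20,\dots,10(n+1)$. We call the interval $(10v,10v+10)$ the \emph{window} of the vertex $v$.

\medskip\noindent\emph{Tier $0$.} For each vertex $v$ and each allowed value $a$, the text has a point $v_a$ at position $10v+3+4a$. The pattern has a single point $v$, at position $10v+3$. The points that belong to the two endpoints of a lower arc form a \emph{block}. In both configurations, the points of a block have consecutive heights, and the blocks are stacked from bottom to top in the order of the left endpoints of their arcs. Within a block, the heights, read by increasing position, form the permutation given in Table~\ref{tab:labels}. By inspection of that table,
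\begin{equation}\label{eq:block}
\parbox{0.85\textwidth}{for a lower arc $(i,j)$, the heights of $i_a$ and $j_b$ in $T$ are in the same order as those of $i$ and $j$ in $P$ if and only if $(a,b)$ is not the forbidden pair.}
\end{equation}

\medskip\noindent\emph{Upper arcs.} Let $e=(i,j)$ be an upper arc, and let $d=d(e)=2(j-i)+1\ge3$. For $1\le r\le 2d-1$, the text has two points $e_r^0$ and $e_r^1$ in tier $\min(r,2d-r)$, at positions
$$t(e_r^0)=\frac r{2d}+\begin{cases}10i+6&\text{if } r\le d,\\ 10j+2&\text{if } r>d,\end{cases}
\qquad
t(e_r^1)=\frac r{2d}+\begin{cases}10i+8&\text{if } r<d,\\ 10j+4&\text{if } r\ge d.\end{cases}$$
The pattern has one point $e_r$, with the same tier and position as $e_r^0$. So the points $e_1,\dots,e_{2d-1}$ climb from tier $1$ to tier $d$ and come back. We call $e_d$ the \emph{apex} of $e$. All the points of $e$ lie in the windows of $i$ and $j$, and inside the interval
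$$J_e=(10i+6,\,10j+5).$$

A vertex starts at most one upper arc and ends at most one, so all positions in $T$ are distinct, and likewise in $P$. Both configurations have $O(n^2)$ points.

\begin{lemma}\label{lem:base}
The base of $T$ avoids $312$.
\end{lemma}

\begin{proof}
Suppose that the points $p_3,p_1,p_2$, listed by increasing position, form an occurrence of $312$. Let $A_k$ be the lower arc whose block contains $p_k$. The left endpoints of $A_1,A_2,A_3$ are weakly increasing. Each block avoids $312$, so $A_1\ne A_3$. Since $A_3$ starts after $A_1$ and $p_3$ precedes $p_1$, the point $p_1$ belongs to the right endpoint of $A_1$, and $A_3$ is nested inside $A_1$.

If $A_2\ne A_1$, then $A_2$ also starts inside $A_1$. It is then nested inside $A_1$, and $p_2$ precedes $p_1$, which is false. Hence $p_1$ and $p_2$ both belong to the right endpoint of $A_1$. For the labels $\lN$ and $\lO$, the points of the right endpoint are decreasing, so $A_1$ is labeled $\lT$. But such an arc has nothing nested inside it.
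\end{proof}

\begin{lemma}\label{lem:isolated}
Let $e$ be an upper arc. If a point of $T$ has position in $J_e$ and tier at least $d(e)-1$, then it is one of the points of $e$.
\end{lemma}

\begin{proof}
The tier is at least $2$ and the end pins lie outside $J_e$, so the point belongs to an upper arc $e'$. Suppose that $e'\neq e$. If the two arcs are side by side, then $J_{e'}$ is disjoint from $J_e$. If $e$ is nested inside $e'$, then the windows of the endpoints of $e'$ are disjoint from $J_e$. If $e'$ is nested inside $e$, then $d(e')\le d(e)-4$. Each case gives a contradiction.
\end{proof}

\subsection{Solutions and embeddings}

Let $\pi$ and $\tau$ be the drawings of $P$ and $T$ on the track.

\begin{lemma}\label{lem:complete}
If the diagram has a solution, then there is an embedding of $\pi$ in $\tau$ that fixes the pins.
\end{lemma}

\begin{proof}
Let $a$ be a solution. Call an upper arc $(i,j)$ \emph{active} if $a(i)=1$. Define $f$ by fixing the pins, sending $v$ to $v_{a(v)}$, and sending $e_r$ to $e_r^1$ if $e$ is active and to $e_r^0$ otherwise. This map preserves tiers. It preserves the order of heights by~\eqref{eq:block}, since the blocks are stacked in the same way in $P$ and $T$. By Lemma~\ref{lem:track}, it remains to compare positions.

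Consider first the points that are not apexes. The pins are fixed, and every other such point stays in its window. In the window of $v$, the order in $P$ is as follows: the points of the arc that ends at $v$, by increasing $r$; then $v$; then the points of the arc that starts at $v$, by increasing $r$. Either arc may be absent. The map $f$ keeps the order within each arc, and it keeps $v$ between the two groups:
\begin{itemize}
\item If the incoming arc is inactive, its images have positions less than $10v+3\le t(f(v))$. If it is active, they have positions less than $10v+5$; in this case $a(v)\ne0$, so $t(f(v))\ge10v+5$.
\item If the outgoing arc is inactive, then $a(v)\ne1$, so $t(f(v))\le10v+5$, and its images have positions greater than $10v+6$. If it is active, they have positions greater than $10v+8>t(f(v))$.
\end{itemize}

Now consider the apex of an arc $e$, with $d=d(e)$. Both it and its image lie in $J_e$. We must compare it with each point $p$ in tiers $d-1$, $d$ and $d+1$. If $p$ belongs to $e$, the order is given by the index $r$, both before and after applying $f$. If $p$ is a pin, it is a fixed end pin outside $J_e$. Otherwise, $p$ belongs to another arc $e'$, which is too high to be nested inside $e$. If $e$ and $e'$ are side by side, then $p$ and $f(p)$ both lie in $J_{e'}$, which is disjoint from $J_e$. If $e$ is nested inside $e'$, then $d(e')\ge d+4$, so $p$ is not the apex of $e'$. Then $p$ and $f(p)$ lie in the same window, which is disjoint from $J_e$. In all cases the order is preserved.
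\end{proof}

\begin{lemma}\label{lem:sound}
If there is a weak embedding of $\pi$ in $\tau$ that fixes the pins, then the diagram has a solution.
\end{lemma}

\begin{proof}
Let $f$ be such a map. For $\ell\ge1$, tier $\ell$ of $P$ lies in the rectangle spanned by its two end pins. So does its image, which is therefore in tier $\ell$ of $T$.

Next let $v$ be a point of tier $0$. By symmetry, we may assume that $Q_0$ and $Q_1$ share a row, with $Q_0$ on the left. The $y$-coordinate of $v$ is between those of the pins at positions $10v$ and $10v+10$. Hence $f(v)$ is in tier $0$ or $1$, with position in $[10v,10v+10]$. Also, $f(v)$ is weakly to the left of the leftmost point of tier $1$. That point is an end pin, whose position is outside this interval. It follows that $f(v)$ is in tier $0$, so $f(v)=v_{a(v)}$ for some allowed value $a(v)$.

We have shown that $f$ preserves tiers, so Lemma~\ref{lem:track} applies. By~\eqref{eq:block}, the values $a(v)$ satisfy the constraints of the lower arcs. Let $e=(i,j)$ be an upper arc with $a(i)=1$, and let $d=d(e)$. In $P$, the points
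$$i,\ e_1,\ e_2,\ \dots,\ e_{2d-1},\ j$$
have increasing positions, and each is in a tier adjacent to that of the next. Their images therefore have strictly increasing positions.

We claim that $t(f(e_r))\ge t(e_r^1)$ for all $r$. This holds for $r=1$, because $e^1_1$ is the first point of $T$ after position $t(f(i))=10i+7$. For the inductive step, it suffices to check that $e_r^1$ is the first point of its tier after position $t(e_{r-1}^1)$. If $r\ne d$, no point of $T$ lies between these two points. If $r=d$, then by Lemma~\ref{lem:isolated} the only other point of tier $d$ in $J_e$ is $e_d^0$, which comes before $e_{d-1}^1$. This proves the claim. We conclude that $t(f(j))>t(e_{2d-1}^1)>10j+4$, and so $a(j)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The problem is in NP, since an embedding can be checked in polynomial time. Given a double diagram, construct $\pi$ and $\tau$ as above, and apply Lemma~\ref{lem:pins} with $A$ the set of pins. By Lemma~\ref{lem:base} and the hypothesis, $\tau$ avoids the patterns in $\Sigma$, and hence so does $\tau^*$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $\tau^*$ contains $\pi^*$ if and only if the diagram has a solution. The result follows from Theorem~\ref{thm:diagram}.
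\end{proof}

\section{The patterns $3124$ and $4123$}\label{sec:stair}

\subsection{Background}

Regard a permutation as a rook placement on the smallest Ferrers board, justified to the lower left corner, that contains all its points. The rooks at the peaks of this board are those with no other rook above and to the right. Bloom and Elizalde~\cite[Section~4.4]{BE} observed that the permutation avoids $3124$ if and only if no rectangle inside the board contains an occurrence of $312$. In particular, starting from a $312$-avoiding permutation, we may add rooks that end up at peaks, interleaving them freely with the old rows and columns, without creating $3124$. We will place all the odd tiers of a configuration at peaks.

\subsection{The staircase}

\begin{theorem}\label{thm:stair}
The problem $\PPM(3124,4123)$ is NP-complete.
\end{theorem}

\begin{proof}
Let $Q_\ell$ be the square with lower left corner $(\lceil\ell/2\rceil,-\lfloor\ell/2\rfloor)$. Draw tier $0$ with local coordinates $(1-s,1-t)$, and all other tiers with local coordinates $(t,1-t)$. This is a track, shown on the left of Figure~\ref{fig:tracks}. Take a configuration with $312$-avoiding base. The drawing of tier $0$ is the reflection of the base in the antidiagonal. This reflection fixes the pattern $312$, so the drawing of tier $0$ avoids $312$.

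A point in an odd tier has no point above it and to its right, so it is a rook at a peak of the board. The even tiers $2,4,\dots$ form a single decreasing sequence, which lies below and to the right of tier $0$.

Consider an occurrence of $3124$ or $4123$. Its entries $1$ and $2$ are not at peaks, because the last entry is above and to the right of them. So they are in even tiers. Since they are increasing, both are in tier $0$. The first entry of the occurrence is to their left, so it is in tier $0$ as well. These three entries form a $312$, a contradiction. Theorem~\ref{thm:criterion} now applies.
\end{proof}

\section{The patterns $3142$ and $3412$}\label{sec:spiral}

The staircase does not work for these two patterns, since its monotone tiers can contain both of them. We keep the $312$-avoiding base and wind the other tiers around it.

\begin{theorem}\label{thm:spiral}
The problem $\PPM(3142,3412)$ is NP-complete.
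\end{theorem}

\begin{proof}
Let $Q_0$ have lower left corner $(0,0)$ and local coordinates $(t,s)$. For $k\ge0$, define the other tiers as follows.
\begin{center}
\begin{tabular}{c|c|c}
Tier & Lower left corner & Local coordinates\\ \hline
$4k+1$ & $(-k,\,k+1)$ & $(t,\,1-t)$\\
$4k+2$ & $(k+1,\,k+1)$ & $(1-t,\,1-t)$\\
$4k+3$ & $(k+1,\,-k-1)$ & $(1-t,\,t)$\\
$4k+4$ & $(-k-1,\,-k-1)$ & $(t,\,t)$
\end{tabular}
\end{center}
This is a track, shown on the right of Figure~\ref{fig:tracks}. Its odd tiers are decreasing, and its positive even tiers are increasing.

Suppose that the drawing of a configuration with $312$-avoiding base has an occurrence of $3142$ or $3412$. Let $p_1,p_2,p_3,p_4$ be the points of the occurrence, from bottom to top. For both patterns, $p_3$ is the leftmost point and $p_2$ is the rightmost one. In particular, the pairs $p_1,p_2$ and $p_3,p_4$ are increasing, and $p_3,p_1,p_2$ form a $312$. Let $\ell$ be the largest tier used by the occurrence, so $\ell\ge1$, and discard all larger tiers. There are four cases, according to $\ell$ modulo $4$.

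\begin{itemize}
\item[(a)] If $\ell\equiv1$, then tier $\ell$ is decreasing and lies above all the others. It contains $p_4$, and so it contains no other point of the occurrence. If $\ell=1$, the base contains $312$. Otherwise, tier $\ell$ shares the leftmost column with tier $\ell-1$, which therefore contains $p_3$. Tier $\ell-1$ is increasing and shares the bottom row with tier $\ell-2$. The points $p_1,p_2$ are below and to the right of $p_3$, so both are in tier $\ell-2$, which is decreasing.
\item[(b)] If $\ell\equiv2$, then tier $\ell$ lies to the right of all the others, so it contains $p_2$. It is increasing and shares the top row with tier $\ell-1$. The points $p_3,p_4$ are above and to the left of $p_2$, so both are in tier $\ell-1$, which is decreasing.
\item[(c)] If $\ell\equiv3$, then tier $\ell$ is decreasing and lies below all the others, so it contains $p_1$ but not $p_2$. It shares the rightmost column with tier $\ell-1$, which therefore contains $p_2$. As in (b), both $p_3$ and $p_4$ are in tier $\ell-2$, which is decreasing.
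\item[(d)] If $\ell\equiv0$, then tier $\ell$ lies to the left of all the others, so it contains $p_3$. It is increasing and shares the bottom row with tier $\ell-1$. As in (a), both $p_1$ and $p_2$ are in tier $\ell-1$, which is decreasing.
\end{itemize}
Every case gives a contradiction, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Single patterns and sets of patterns}\label{sec:class}

The eight symmetries of the square preserve containment, so they do not change the complexity of $\PPM(\Sigma)$. The patterns of length $4$ fall into seven symmetry classes, which are listed in Table~\ref{tab:four}. The pattern $4213$ in the list of~\cite{JOP} is the reverse of $3124$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|}
\hline
Symmetry class & Proof of NP-completeness\\
\hline\hline
$1234,\ 4321$ & \cite{JK}\\ \hline
$1243,\ 2134,\ 3421,\ 4312$ & \cite{JOP}\\ \hline
$1324,\ 4231$ & \cite{JOP}\\ \hline
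$1342,\ 1423,\ 2314,\ 2431,\ 3124,\ 3241,\ 4132,\ 4213$ & Theorem~\ref{thm:stair}\\ \hline
$1432,\ 2341,\ 3214,\ 4123$ & Theorem~\ref{thm:stair}\\ \hline
$2143,\ 3412$ & Theorem~\ref{thm:spiral}\\ \hline
$2413,\ 3142$ & Theorem~\ref{thm:spiral}\\ \hline
\end{tabular}
\caption{The problem $\PPM(\sigma)$ for $\sigma$ of length $4$.}
\label{tab:four}
\end{table}

\begin{theorem}\label{thm:main}
The problem $\PPM(\sigma)$ can be solved in polynomial time if $\sigma$ has length at most $3$, and it is NP-complete if $\sigma$ has length at least $4$.
\end{theorem}

\begin{proof}
The first statement is proved in~\cite{BBL,GV}. For the second, Table~\ref{tab:four} covers every pattern of length $4$. A longer pattern $\sigma$ contains some $\sigma'$ of length $4$, and every instance of $\PPM(\sigma')$ is an instance of $\PPM(\sigma)$. In particular, this settles the case of $41352$, which contains $3142$.
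\end{proof}

Since Theorem~\ref{thm:spiral} concerns a pair of patterns, it also shows that the known algorithms for separable and skew-merged texts need both of their defining patterns, in the following sense.

\begin{corollary}
Let $\Sigma\subseteq\{2143,2413,3142,3412\}$. If $\Sigma$ contains $\{2413,3142\}$ or $\{2143,3412\}$, then $\PPM(\Sigma)$ can be solved in polynomial time. Otherwise, it is NP-complete.
\end{corollary}

\begin{proof}
The first statement follows from~\cite{BBL,ALLV}. In the remaining cases, $\Sigma$ is contained in a pair consisting of one of $2413,3142$ and one of $2143,3412$. Reversal and inversion carry each of these four pairs to $\{3142,3412\}$, so Theorem~\ref{thm:spiral} applies.
\end{proof}

For the patterns treated in~\cite{JOP}, the exponential time hypothesis excludes algorithms with running time $2^{o(m/\log m)}$ on texts of length $m$. Our reduction passes through planar formulas and increases the size polynomially, so it does not give a bound of this strength.

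\begin{question}
Let $\sigma$ be one of $3124$, $4123$, $3142$, $3412$ and $41352$. Is there a constant $c<1$ such that $\PPM(\sigma)$ can be solved in time $2^{O(m^c)}$?
\end{question}

\end{document}
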